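\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\title[Partial Data for $L^{n/2}$ Potentials]{A Short Proof of Partial Data Uniqueness for $L^{n/2}$ Potentials on Admissible Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tzou's theorem that partial boundary measurements determine an $L^{n/2}$ potential on an admissible manifold. The required Dirichlet Green's function is a Fourier series minus a solution of the homogeneous equation. The latter is controlled by $L^2$ estimates alone, with exactly the strength needed to apply Sobolev's inequality. No pseudodifferential operators enter the construction.
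\end{abstract}

\maketitle

\section{Introduction}

Uniqueness for bounded potentials from measurements on part of the boundary goes back to Bukhgeim--Uhlmann \cite{BU} and Kenig--Sj\"ostrand--Uhlmann \cite{KSU}. Kenig--Salo \cite{KS} treated the problem on the admissible manifolds of \cite{DKSU}. These proofs rest on $L^2$ Carleman estimates, which cannot absorb a potential in $L^{n/2}$, the critical space for unique continuation \cite{JK}. Such potentials were recovered from full data by Dos Santos Ferreira--Kenig--Salo \cite{DKS}, from about half of the boundary of a Euclidean domain by Chung--Tzou \cite{CT}, and from partial data on admissible manifolds by Tzou \cite{T}. Our purpose is to give a simple proof of the last result.

Let $n\geq3$, let $(M_0,g_0)$ be a closed manifold of dimension $n-1$, and put $M=\R\times M_0$ and $g=dy_1^2\oplus g_0$. A metric $cg$, with $c$ smooth and positive, is called conformally transversally anisotropic (CTA). Let $\Omega_0\subset M_0$ be an open set whose closure is a simple manifold, and let $\Omega\Subset\R\times\Omega_0$ be a smooth domain. Write $\nu$ for the \emph{inward} unit normal and set
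\[
\nu_1:=g(\partial_{y_1},\nu),\qquad \partial_\pm\Omega:=\{y\in\partial\Omega\mid\pm\nu_1(y)>0\}.
\]
Given $\Gamma_\pm\Subset\partial_\pm\Omega$, put $\Gamma_D:=\partial\Omega\setminus\overline{\Gamma_+}$ and $\Gamma_N:=\partial\Omega\setminus\overline{\Gamma_-}$. Our Laplacians are nonnegative, and potentials may be complex. If $q\in L^{n/2}(\Omega)$ and the Dirichlet problem for $\Delta_{cg}+q$ is well posed, we denote its Dirichlet-to-Neumann map by $\Lambda_q:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$.

\begin{theorem}[Tzou \cite{T}]\label{main}
Suppose that $q_1,q_2\in L^{n/2}(\Omega)$ have well-posed Dirichlet problems and that
\[
\Lambda_{q_1}f|_{\Gamma_N}=\Lambda_{q_2}f|_{\Gamma_N}\quad\text{for every }f\in C_0^\infty(\Gamma_D).
\]
Then $q_1=q_2$.
\end{theorem}

For bounded potentials much more is now known. Following \cite{O}, C\^arstea--Feizmohammadi--Krupchyk--Uhlmann \cite[Corollary 1.6]{CFKU} proved uniqueness from an arbitrary boundary patch of an arbitrary compact connected manifold; see also \cite{FK}. These results do not cover $L^{n/2}$ potentials, and the only earlier proof of Theorem \ref{main} that we know of is the one in \cite{T}. For Neumann data see \cite{BT}.

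The theorem includes the geometry of \cite{KSU}. Let $\Omega\subset\R^n$ be a bounded smooth domain and let $z_0$ lie outside its closed convex hull. In the variables $y_1=\log|z-z_0|$ and $y'=(z-z_0)/|z-z_0|$ the Euclidean metric is CTA with $M_0=S^{n-1}$, and we may take for $\Omega_0$ a cap smaller than a hemisphere. This gives

\begin{cor}[\cite{T}]
The statement of Theorem \ref{main} holds for such $\Omega\subset\R^n$ and any $\Gamma_\pm\Subset\{z\in\partial\Omega\mid\pm\nu(z)\cdot(z-z_0)>0\}$.
\end{cor}

As in \cite{T}, the main task is to invert the conjugated Laplacian
\[
P_\tau:=e^{-\tau y_1}\Delta e^{\tau y_1}=\Delta-2\tau\partial_1-\tau^2,\qquad \Delta:=\Delta_g,\quad\partial_1:=\partial_{y_1},
\]
with a Dirichlet condition on part of the boundary. Let $p=\frac{2n}{n-2}$ and $p'=\frac{2n}{n+2}$. For $\tau\geq1$ we equip $L^p(\Omega)$ and $L^{p'}(\Omega)$ with the norms
\[
\|u\|_X:=\|u\|_{L^p(\Omega)}+\tau^{1/2}\|u\|_{L^2(\Omega)},\qquad
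\|f\|_{X'}:=\sup_{\|u\|_X\leq1}\Big|\int_\Omega fu\Big|.
\]
Constants implied by $\lesssim$ never depend on $\tau$.

\begin{prop}\label{green}
Let $\Gamma\subset\partial_+\Omega$ be compact. For each $\tau\geq1$ there is a linear map $G_\Gamma:L^{p'}(\Omega)\to H^1(\Omega)$ such that
\[
P_\tau G_\Gamma f=f\ \text{ in }\Omega,\qquad G_\Gamma f|_\Gamma=0,\qquad\|G_\Gamma f\|_X\lesssim\|f\|_{X'}.
\]
\end{prop}

In \cite{CT,T} the Dirichlet Green's function is built by flattening $\Gamma$, factoring $P_\tau$ in a pseudodifferential calculus, solving a parabolic equation, and gluing parametrices over frequency regions and boundary pieces. We avoid all of these steps, at the cost of a less explicit operator. We first solve $P_\tau u=f$ with no boundary condition. Since $\partial_1$ is transversal to $\Gamma$, the trace of $u$ is $O(\tau^{-1/2})$ in $L^2(\Gamma)$. The Bukhgeim--Uhlmann estimate extends this trace to a solution of $P_\tau w=0$ and gains a second factor $\tau^{-1/2}$. Thus $w=O(\tau^{-1})$ in $L^2$, hence $w=O(1)$ in $H^1$ by an energy estimate, and hence $w=O(1)$ in $L^p$. We take $G_\Gamma f=u-w$.

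The new point is that these two gains together pay for Sobolev's inequality. The tools themselves are known, and we credit them where they appear. Apart from textbook facts we quote two results, both of which also underlie \cite{T} through \cite{DKS}. They are Sogge's spectral cluster estimate on the closed manifold $M_0$ and the injectivity of the geodesic ray transform on a simple manifold.

Section \ref{fourier} solves $P_\tau u=f$ by Fourier series. Section \ref{homog} constructs the correction $w$, and Section \ref{dirichlet} combines the two to prove Proposition \ref{green}. Section \ref{cgo} produces complex geometrical optics (CGO) solutions, from which Theorem \ref{main} is deduced in Section \ref{final}.

\section{Elementary Fourier Analysis on CTA Manifolds}\label{fourier}

The conformal factor plays no role until Section \ref{final}. Norms and integrals refer to $g$, and $\langle\cdot,\cdot\rangle$ is its complex bilinear extension to covectors. After rescaling $y_1$ and $g_0$, which multiplies $c$ by a constant, we may assume
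\[
\overline\Omega\subset N:=(-\pi,\pi)\times M_0.
\]
Put $\|u\|_{H^1_\tau}^2:=\|du\|_{L^2}^2+\tau^2\|u\|_{L^2}^2$. The inequalities of Sobolev and H\"older give
\begin{equation}\label{embed}
\|u\|_X\lesssim\|u\|_{H^1_\tau(\Omega)},\qquad
\|f\|_{X'}\leq\min\big(\|f\|_{L^{p'}},\,\tau^{-1/2}\|f\|_{L^2}\big).
\end{equation}
We will control functions near $\Gamma$ by means of the norm
\[
\|u\|_Y^2:=\int_{M_0}\sup_{|y_1|<\pi}\big(|u|^2+\tau^{-2}|du|^2\big)\,dy'.
\]

\subsection{Dyadic Estimates}
We use the shifted Fourier series of H\"ahner \cite{Hah}, spectral clusters as in \cite{J,DKS}, and a dyadic decomposition about the characteristic set as in \cite{Hab}.

Let $\psi_j$ be an orthonormal basis of $L^2(M_0)$ with $\Delta_{g_0}\psi_j=\lambda_j^2\psi_j$ and $\lambda_j\geq0$. Sogge's estimate \cite[Corollary 5.1.2]{S} states that, uniformly in $\ell\geq0$,
\begin{equation}\label{sogge}
\|\psi\|_{L^p(M_0)}\lesssim(1+\ell)^{\frac12-\frac1n}\|\psi\|_{L^2(M_0)},\qquad
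\psi\in\operatorname{span}\{\psi_j\mid\ell\leq\lambda_j<\ell+1\}.
\end{equation}
The functions $e_{kj}:=(2\pi)^{-1/2}e^{iky_1}\psi_j(y')$, $k\in\Z+\frac12$, form an orthonormal basis of $L^2(N)$. They are also orthogonal in $H^1_\tau(N)$, with norms $m_{kj}:=(\tau^2+k^2+\lambda_j^2)^{1/2}$. We have $P_\tau e_{kj}=\sigma_{kj}e_{kj}$ with $\sigma_{kj}=(\lambda_j-\tau-ik)(\lambda_j+\tau+ik)$, so that
\begin{equation}\label{symbol}
|\sigma_{kj}|\geq d_{kj}m_{kj},\qquad d_{kj}:=|\lambda_j-\tau-ik|\geq\tfrac12.
\end{equation}
Let $\mu$ run over the numbers $1,2,4,\dots$ not exceeding $\tau$, and define
\[
V_\mu:=\operatorname{span}\{e_{kj}\mid\mu/2\leq d_{kj}<\mu\},\qquad
\epsilon_\mu:=(\mu/\tau)^{1/n}+\mu^{-1/2}.
\]
Summing two geometric series gives $\sum_\mu\epsilon_\mu\lesssim1$.

\begin{lemma}\label{dyadic}
Uniformly in $\mu$, every $u\in V_\mu$ satisfies
\[
\|u\|_Y\lesssim\mu^{1/2}\|u\|_{L^2(N)},\qquad
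\|u\|_X\lesssim\epsilon_\mu(\mu\tau)^{1/2}\|u\|_{L^2(N)}.
\]
\end{lemma}

\begin{proof}
The indices occurring in $u$ satisfy $|k|<\mu$ and $|\lambda_j-\tau|<\mu$. In particular $m_{kj}\leq3\tau$, so $\|du\|_{L^2(N)}\leq3\tau\|u\|_{L^2(N)}$. As functions of $y_1$, both $u$ and $du$ are sums of at most $2\mu$ exponentials. Cauchy--Schwarz in $k$ gives the first estimate.

Let $F(y_1):=\|u(y_1,\cdot)\|_{L^2(M_0)}$. The function $u(y_1,\cdot)$ is an orthogonal sum of $O(\mu)$ clusters with $\ell\leq2\tau$, so \eqref{sogge} and Cauchy--Schwarz give
\[
\|u(y_1,\cdot)\|_{L^p(M_0)}\lesssim\mu^{1/2}\tau^{\frac12-\frac1n}F(y_1).
\]
Since $\|F\|_{L^\infty}\leq\|u\|_Y$, we also have $\|F\|_{L^p}\leq\|F\|_{L^\infty}^{2/n}\|F\|_{L^2}^{1-2/n}\lesssim\mu^{1/n}\|u\|_{L^2(N)}$. Hence $\|u\|_{L^p(N)}\lesssim(\mu/\tau)^{1/n}(\mu\tau)^{1/2}\|u\|_{L^2(N)}$. The term $\mu^{-1/2}$ in $\epsilon_\mu$ accounts for the $L^2$ part of $\|u\|_X$.
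\end{proof}

\subsection{Solvability without Boundary Conditions}

\begin{prop}\label{free}
For $f\in L^{p'}(\Omega)$ there are $u_\lo\in C^\infty(\overline N)$ and $u_\hi\in H^1(N)$, depending linearly on $f$, such that $P_\tau(u_\lo+u_\hi)=f$ in $\Omega$ and
\[
\|u_\lo\|_X+\tau^{1/2}\|u_\lo\|_Y+\|u_\hi\|_{H^1_\tau(N)}\lesssim\|f\|_{X'}.
\]
\end{prop}

\begin{proof}
Extend $f$ by zero, put $f_{kj}:=\int f\,\overline{e_{kj}}$, and consider the series $\sum\sigma_{kj}^{-1}f_{kj}e_{kj}$. Let $u_\mu$ be its part in $V_\mu$, let $u_\lo:=\sum_\mu u_\mu$, and let $u_\hi$ be the rest. For the estimates we may assume $\|f\|_{X'}=1$.

The part $f_\mu$ of $\sum f_{kj}e_{kj}$ in $V_\mu$ satisfies $\|f_\mu\|_{L^2(N)}^2=\int_\Omega f\overline{f_\mu}\leq\|f_\mu\|_X$. Lemma \ref{dyadic} therefore gives $\|f_\mu\|_{L^2(N)}\lesssim\epsilon_\mu(\mu\tau)^{1/2}$, and \eqref{symbol} gives $\|u_\mu\|_{L^2(N)}\lesssim\epsilon_\mu(\mu\tau)^{-1/2}$. Using the lemma again,
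\[
\|u_\mu\|_X+\tau^{1/2}\|u_\mu\|_Y\lesssim\epsilon_\mu^2+\epsilon_\mu\lesssim\epsilon_\mu.
\]
Summing over $\mu$ proves the bounds for $u_\lo$.

The indices in $u_\hi$ have $d_{kj}\geq\tau/2$. As $|k|\leq d_{kj}$ and $\lambda_j\leq d_{kj}+\tau$, they satisfy $m_{kj}\lesssim d_{kj}$. By \eqref{symbol},
\[
\|u_\hi\|_{H^1_\tau(N)}^2\lesssim\sum m_{kj}^{-2}|f_{kj}|^2\lesssim1.
\]
For the last inequality, let $A$ be a finite partial sum and let $v=\sum m_{kj}^{-2}f_{kj}e_{kj}$ over the same indices. Then $A=\int_\Omega f\bar v\leq\|v\|_X\lesssim A^{1/2}$ by \eqref{embed}.

The equation holds term by term if $f\in L^2(\Omega)$, and by density in general.
\end{proof}

\section{Homogeneous Equation}\label{homog}

Fix a compact set $\Gamma\subset\partial_+\Omega$. Let $\rho\in C^\infty(M)$ be positive in $\Omega$, negative outside $\overline\Omega$, and constant outside a compact subset of $N$, with $|d\rho|=1$ on $\partial\Omega$. Then $\nu_1=\partial_1\rho$ on $\partial\Omega$, so we can choose $\chi\in C_0^\infty(N;[0,1])$ and $\delta>0$ with
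\begin{equation}\label{chi}
\chi=1\ \text{ near }\Gamma,\qquad\partial_1\rho\geq\delta\ \text{ on }K:=\supp\chi.
\end{equation}

We now solve $P_\tau w=0$ with prescribed values on $\Gamma$. The $L^2$ part of the argument is the estimate of \cite{BU} together with the duality method of \cite{KSU,NS,KS}. We run it on a slightly larger domain in order to obtain an $H^1$ bound on all of $\Omega$.

\begin{prop}\label{extension}
For $E\in H^1(N)$ there is $w\in H^1(\Omega)$, depending linearly on $E$, such that
\[
P_\tau w=0\ \text{ in }\Omega,\qquad w|_\Gamma=E|_\Gamma,\qquad
\|w\|_{H^1_\tau(\Omega)}\lesssim\|E\|_{H^1_\tau(N)}.
\]
\end{prop}

\begin{proof}
For a small fixed $\varepsilon>0$ the open set $U:=\{\rho+\varepsilon(1-\chi)>0\}$ has smooth boundary, satisfies $\Omega\subset U\Subset N$, and coincides with $\Omega$ near $\Gamma$. In this proof $\nu$ is the inward normal of $U$, and norms are taken over $U$ unless indicated otherwise. At a point of $\overline\Omega\cap\partial U$ we have $\rho=0$ and $\chi=1$, hence $d\chi=0$ and $\nu_1\geq\delta$. The compact set $\Sigma:=\{y\in\partial U\mid\nu_1\leq\delta/2\}$ is therefore disjoint from $\overline\Omega$. Choose $\zeta\in C_0^\infty(N)$ with $\zeta=1$ near $\overline\Omega$ and $\zeta=0$ near $\Sigma$. Define
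\[
\mathcal D_0:=\{v\in C^\infty(\overline U)\mid v|_{\partial U}=0\},\qquad
\mathcal D:=\{v\in\mathcal D_0\mid\partial_\nu v|_\Sigma=0\}.
\]

\emph{The $L^2$ bound.} For $v\in\mathcal D_0$ we have $\nabla v=(\partial_\nu v)\nu$ on $\partial U$, so Green's formula gives
\[
2\re\int_U\Delta v\,\partial_1\bar v=\int_U\partial_1|dv|^2+2\int_{\partial U}\nu_1|\partial_\nu v|^2=\int_{\partial U}\nu_1|\partial_\nu v|^2.
\]
Also $\re\int_Uv\,\partial_1\bar v=0$. The transpose $P_{-\tau}=\Delta+2\tau\partial_1-\tau^2$ of $P_\tau$ thus satisfies
\[
\int_{\partial U}\nu_1|\partial_\nu v|^2
=2\re\int_UP_{-\tau}v\,\partial_1\bar v-4\tau\|\partial_1v\|_{L^2}^2
\leq\frac1{4\tau}\|P_{-\tau}v\|_{L^2}^2.
\]
For $v\in\mathcal D$ the left side is at least $\frac\delta2\|\partial_\nu v\|_{L^2(\partial U)}^2$. Combining this with the trace inequality $\|E\|_{L^2(\partial U)}^2\lesssim\|E\|_{L^2}\|E\|_{H^1}\leq\tau^{-1}\|E\|_{H^1_\tau}^2$, we get
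\[
\Big|\int_{\partial U}E\,\partial_\nu v\Big|\lesssim\tau^{-1}\|E\|_{H^1_\tau}\|P_{-\tau}v\|_{L^2},\qquad v\in\mathcal D.
\]
By the Riesz representation theorem there is a unique $w$ in the $L^2(U)$ closure of $P_{-\tau}\mathcal D$ such that
\begin{equation}\label{weak}
\int_Uw\,P_{-\tau}v=\int_{\partial U}E\,\partial_\nu v,\qquad v\in\mathcal D.
\end{equation}
It depends linearly on $E$ and satisfies $\tau\|w\|_{L^2}\lesssim\|E\|_{H^1_\tau}$. Taking $v\in C_0^\infty(U)$ shows that $P_\tau w=0$.

\emph{The $H^1$ bound and the trace.} By \eqref{weak} and Green's formula, for $v\in\mathcal D$,
\begin{equation}\label{difference}
\Big|\int_U(E-w)P_{-\tau}v\Big|
=\Big|\int_U\big(\langle dE,dv\rangle+2\tau E\,\partial_1v-\tau^2Ev\big)\Big|
\lesssim\|E\|_{H^1_\tau}\|v\|_{H^1_\tau}.
\end{equation}
Now let $v\in\mathcal D_0$. Then $\zeta v\in\mathcal D$ and
\[
\zeta(\Delta+\tau^2)v=P_{-\tau}(\zeta v)+Rv,\qquad
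Rv:=[\zeta,\Delta]v-2\tau\partial_1(\zeta v)+2\tau^2\zeta v.
\]
Here $\|Rv\|_{L^2}\lesssim\tau\|v\|_{H^1_\tau}$, while $\tau\|E-w\|_{L^2}\lesssim\|E\|_{H^1_\tau}$. Together with \eqref{difference}, this shows that $z:=\zeta(E-w)$ satisfies
\[
\Big|\int_Uz\,(\Delta+\tau^2)v\Big|\lesssim\|E\|_{H^1_\tau}\|v\|_{H^1_\tau},\qquad v\in\mathcal D_0.
\]
The Riesz theorem now provides $\tilde z\in H_0^1(U)$ with $\|\tilde z\|_{H^1_\tau}\lesssim\|E\|_{H^1_\tau}$ and
\[
\int_Uz\,(\Delta+\tau^2)v=\int_U\big(\langle d\tilde z,dv\rangle+\tau^2\tilde zv\big)=\int_U\tilde z\,(\Delta+\tau^2)v,\qquad v\in\mathcal D_0.
\]
Since $\Delta+\tau^2$ maps $\mathcal D_0$ onto $C^\infty(\overline U)$, we conclude that $z=\tilde z$. Thus $w=E-\tilde z$ in $\Omega$, which gives both the estimate and the trace on $\Gamma\subset\partial U$.
\end{proof}

\section{Dirichlet Green's Function}\label{dirichlet}

The transversality in \eqref{chi} implies that, for each fixed $b>0$,
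\begin{equation}\label{layer}
\sup_{y'\in M_0}\int_{-\pi}^{\pi}\mathbf 1_K\,e^{-b\tau|\rho|}\,dy_1\lesssim\tau^{-1}.
\end{equation}
To see this, cover $K$ by finitely many products $I\times V$, with $I$ an interval, on which $\partial_1\rho\geq\delta/2$, and use $\rho$ as the variable of integration in each.

\begin{proof}[Proof of Proposition \ref{green}]
Take $u_\lo$ and $u_\hi$ from Proposition \ref{free} and set
\[
E:=\chi e^{-\tau|\rho|}u_\lo+u_\hi.
\]
Then $E=u_\lo+u_\hi$ on $\Gamma$. By the product rule and \eqref{layer},
\[
\|\chi e^{-\tau|\rho|}u_\lo\|_{H^1_\tau(N)}^2
\lesssim\int_Ke^{-2\tau|\rho|}\big(\tau^2|u_\lo|^2+|du_\lo|^2\big)
\lesssim\tau\|u_\lo\|_Y^2.
\]
Hence $\|E\|_{H^1_\tau(N)}\lesssim\|f\|_{X'}$. Let $w$ be the function that Proposition \ref{extension} associates with $E$, and define
\[
G_\Gamma f:=u_\lo+u_\hi-w\in H^1(\Omega).
\]
This is linear in $f$, solves $P_\tau G_\Gamma f=f$, and vanishes on $\Gamma$. Finally, by \eqref{embed},
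\[
\|G_\Gamma f\|_X\lesssim\|u_\lo\|_X+\|u_\hi-w\|_{H^1_\tau(\Omega)}\lesssim\|f\|_{X'}.\qedhere
\]
\end{proof}

\section{Complex Geometrical Optics}\label{cgo}

\subsection{Solvability with a Potential}
We absorb the potential by splitting it, as in the argument of Lavine and Nachman presented in \cite{DKS}. Write $q\in L^{n/2}(\Omega)$ as $q^\sharp+q^\flat$, with $q^\sharp$ bounded and $\|q^\flat\|_{L^{n/2}}$ as small as we please. H\"older's inequality gives
\[
\Big|\int_\Omega quv\Big|\leq\big(\|q^\flat\|_{L^{n/2}}+\tau^{-1}\|q^\sharp\|_{L^\infty}\big)\|u\|_X\|v\|_X.
\]
Multiplication by $q$ therefore satisfies
\begin{equation}\label{small}
\|q\|_{X\to X'}\to0\quad\text{as }\tau\to\infty.
\end{equation}

\begin{lemma}\label{solve}
Let $q\in L^{n/2}(\Omega)$ and let $\tau$ be large. For each $f\in L^{p'}(\Omega)$ there is $r\in H^1(\Omega)$ with $(P_\tau+q)r=f$, $r|_\Gamma=0$, and $\|r\|_X\lesssim\|f\|_{X'}$.
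\end{lemma}

\begin{proof}
By Proposition \ref{green} and \eqref{small}, the map $r\mapsto G_\Gamma(f-qr)$ is a contraction of $X$ with constant at most $\frac12$. Its fixed point has the stated properties.
\end{proof}

\subsection{CGO Vanishing on Part of the Boundary}
We cancel the boundary values of the ansatz by a reflected wave, as in \cite{KSU,T}. There the reflected phase and amplitude solve their equations to infinite order at the boundary. By \eqref{embed}, Lemma \ref{solve} tolerates an $L^2$ error of size $\tau^{1/2}$, so an explicit first order reflection is enough.

\begin{prop}\label{CGO}
Let $q\in L^{n/2}(\Omega)$, and let $\Phi,a\in C^\infty(\overline\Omega)$ satisfy
\begin{equation}\label{wkb}
\re\Phi=y_1,\qquad\langle d\Phi,d\Phi\rangle=0,\qquad2\langle d\Phi,da\rangle=(\Delta\Phi)a.
\end{equation}
Fix a sign and a compact set $\Gamma\subset\partial_\pm\Omega$. For large $\tau$ the equation $(\Delta+q)u=0$ has a solution $u\in H^1(\Omega)$ with
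\[
u|_\Gamma=0,\qquad u=e^{\pm\tau\Phi}(a+s),\qquad\|s\|_X\lesssim1.
\]
\end{prop}

\begin{proof}
Replacing $(y_1,\Phi)$ by $(-y_1,-\Phi)$ exchanges the two signs, so we treat the sign $+$. With $\rho$ and $\chi$ as in \eqref{chi}, put
\[
\kappa:=2\langle d\rho,d\Phi\rangle,\qquad\Psi:=\Phi-\rho\kappa,\qquad
v:=e^{-\tau y_1}\big(e^{\tau\Phi}a-e^{\tau\Psi}\chi a\big).
\]
Then $v|_\Gamma=0$. On $K\cap\overline\Omega$ we have $\re\kappa=2\partial_1\rho\geq2\delta$, so $v$ is bounded uniformly in $\tau$. On $\partial\Omega$ we have $d\Psi=d\Phi-\kappa\,d\rho$, so $\langle d\Psi,d\Psi\rangle=-\kappa^2+\kappa^2=0$ there. Hence $|\langle d\Psi,d\Psi\rangle|\lesssim\rho$ in $\Omega$. We apply the identity
\[
e^{-\tau\Phi}\Delta(e^{\tau\Phi}a)=-\tau^2\langle d\Phi,d\Phi\rangle a-\tau\big(2\langle d\Phi,da\rangle-(\Delta\Phi)a\big)+\Delta a
\]
to the pairs $(\Phi,a)$ and $(\Psi,\chi a)$, and obtain
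\[
|P_\tau v|\lesssim1+\mathbf 1_K(\tau^2\rho+\tau)e^{-2\delta\tau\rho}\lesssim1+\tau\mathbf 1_Ke^{-\delta\tau\rho}\quad\text{in }\Omega.
\]
By \eqref{layer} we have $\|P_\tau v\|_{L^2(\Omega)}\lesssim\tau^{1/2}$, and clearly $\|qv\|_{L^{p'}(\Omega)}\lesssim1$. Thus $\|(P_\tau+q)v\|_{X'}\lesssim1$ by \eqref{embed}.

Lemma \ref{solve} gives $r\in H^1(\Omega)$ with $(P_\tau+q)(v+r)=0$, $r|_\Gamma=0$, and $\|r\|_X\lesssim1$. The solution $u:=e^{\tau y_1}(v+r)$ has the required form with
\[
s=e^{-i\tau\im\Phi}r-e^{-\tau\rho\kappa}\chi a.
\]
The last term is uniformly bounded, and it is $O(\tau^{-1/2})$ in $L^2(\Omega)$ by \eqref{layer}. Hence $\|s\|_X\lesssim1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

We reduce to the ray transform as in \cite{DKSU,DKS}. We take moments in $y_1$, a variant of differentiating in the attenuation (see \cite{KS}), so that only the unattenuated transform appears.

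For $\omega\in\partial\Omega_0$ let $(t,\theta)$ be polar normal coordinates on $\Omega_0$ centred at $\omega$, and write $dV_{g_0}=J\,dt\,d\theta$. We use the injectivity of the ray transform in the following form, which is the case of zero attenuation in \cite[Section 5]{DKS}: \emph{if $F\in L^1(\Omega_0)$ has compact support and}
\begin{equation}\label{ray}
\iint F(t,\theta)\beta(\theta)\,dt\,d\theta=0\quad\text{for all }\omega\in\partial\Omega_0,\ \beta\in C^\infty(S^{n-2}),
\end{equation}
\emph{then $F=0$.}

Fix $\omega$, $\beta$ and an integer $m\geq0$, and set
\[
\Phi:=y_1+it,\qquad a_+:=J^{-1/2}\Phi^m\beta(\theta),\qquad a_-:=J^{-1/2}.
\]
These functions are smooth on $\overline\Omega$ because $\overline{\Omega_0}$ is simple. They satisfy \eqref{wkb}, since $\langle d\Phi,d\,\cdot\,\rangle=\partial_1+i\partial_t$ and $\Delta\Phi=-i\partial_t\log J$.

To account for the conformal factor, put $\gamma:=c^{-(n-2)/4}$ and recall that
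\[
c^{\frac{n+2}4}(\Delta_{cg}+q_j)(\gamma u)=(\Delta+\tilde q_j)u,\qquad
\tilde q_j:=cq_j+c^{\frac{n+2}4}\Delta_{cg}\gamma\in L^{n/2}(\Omega).
\]
Apply Proposition \ref{CGO} with compact neighbourhoods of $\overline{\Gamma_\pm}$ in $\partial_\pm\Omega$. We get
\[
u_\pm=e^{\pm\tau\Phi}(a_\pm+s_\pm),\qquad(\Delta+\tilde q_1)u_+=(\Delta+\tilde q_2)u_-=0,\qquad\|s_\pm\|_X\lesssim1.
\]
The traces $f_\pm$ of $\gamma u_\pm$ have compact support in $\Gamma_D$ and $\Gamma_N$ respectively. They are therefore $H^{1/2}$ limits of functions in $C_0^\infty(\Gamma_D)$ and $C_0^\infty(\Gamma_N)$, and the hypothesis shows that $(\Lambda_{q_1}-\Lambda_{q_2})f_+$ annihilates $f_-$. By the weak definition of $\Lambda_{q_j}$ and its symmetry, this says
\[
0=\int_\Omega(q_1-q_2)\gamma^2u_+u_-\,dV_{cg}=\int_\Omega q\,(a_++s_+)(a_-+s_-)\,dV_g,\qquad q:=c(q_1-q_2).
\]

Let $\tau\to\infty$. By \eqref{small}, $\int qs_+s_-\to0$. The functions $s_\pm$ are bounded in $L^p$ and tend to zero in $L^2$, so they tend to zero weakly in $L^p$. As $qa_\mp\in L^{p'}$, the two cross terms also vanish in the limit. Extending $q$ by zero, we are left with
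\begin{equation}\label{moments}
\iiint q(y_1,t,\theta)\,(y_1+it)^m\beta(\theta)\,dy_1\,dt\,d\theta=0
\end{equation}
for all $\omega$, $\beta$ and $m$.

The moments $F_m(y'):=\int y_1^mq(y_1,y')\,dy_1$ are integrable and compactly supported in $\Omega_0$. If $F_l=0$ for all $l<m$, then expanding $(y_1+it)^m$ turns \eqref{moments} into \eqref{ray} for $F_m$, so $F_m=0$. By induction all the $F_m$ vanish. For almost every $y'$, the compactly supported integrable function $q(\cdot,y')$ thus annihilates all polynomials, and it is zero by the Weierstrass theorem. Hence $q_1=q_2$. \qed

\end{document}
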